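\documentclass[aps,pre,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp bounds for the self-organized Boolean game on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boolean game of Zhou \emph{et al.} is analyzed on fixed networks, with no mean-field approximation. A formula for the variance of the attendance is proved for every network, with an explicit relative error of order $1/\delta$, where $\delta$ is the minimum degree. For given $\delta$, the variance is smallest exactly on unions of complete bipartite graphs $K_{\delta,\delta}$. The conjecture that a larger degree variance lowers the system profit is false in general, but holds up to constant factors on sparse networks without assortative mixing. On Barab\'asi--Albert networks the variance per agent grows like $\ln N$ and the range of herd strengths that beats random choice shrinks like $1/\ln N$, so the self-organization observed there is a finite-size effect. On uncorrelated networks of large degree, the winning rate is an explicit increasing linear function of the degree.
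\end{abstract}

\maketitle

\section{Introduction}

A population whose members see only a few of their peers can sometimes share a scarce resource better than one that tosses coins. Minority games \cite{CZ} are a standard setting for this effect. When the agents live on a network, one would like to know which features of the network make it possible.

Zhou, Wang, Zhou, Yang and Liu \cite{Z} introduced a Boolean game in which each agent, with a probability $p$ called the herd strength, acts against a random neighbor. In simulations with about a thousand agents, the game beat random choice for $p<0.7$ on regular and random networks, and for $p<0.4$ on Barab\'asi--Albert (BA) networks \cite{BA}. Agents of high degree won more often. From a comparison of four topologies, the authors conjectured that a larger degree variance means a smaller system profit. Ma \emph{et al.} \cite{Ma} simulated a close variant, allowed $p$ to depend on the degree, and reported that for uniform $p$ the variance per agent on BA networks does not depend on the size. Zhang \emph{et al.} \cite{Zh} treated the control of related games by mean-field theory.

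The game is a synchronous antivoter model with noise, and the closest analytical work concerns the noisy voter model \cite{GM}. Carro, Toral and San Miguel \cite{Ca} solved its pair equations in an annealed approximation and found a variance that increases with the degree variance. Peralta \emph{et al.} \cite{Pe} refined this by a pair approximation. Both calculations are approximate and assume an uncorrelated network. Exact pair equations on general networks appear in Refs.~\cite{Ca,Ve}. Gaussian limits have been proved for the antivoter model \cite{RR} and for the degree-weighted density of the noisy voter model \cite{PR}. These results do not say which networks are best for the game, whether the conjecture holds, or how often a given agent wins.

In this paper we address these questions with proofs. Theorem~1, the main result, gives the variance on an arbitrary network with an explicit error and identifies the optimal networks. Theorems~2 and~3 show where the conjecture fails and where it holds. Theorem~4 finds the critical herd strength of strongly heterogeneous networks. Theorem~5 converts variances into the actual profits of the system and of its agents.

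\section{Model}

The network has $N$ nodes and is undirected, with no loops, repeated links or isolated nodes. We write $\av{\cdot}$ for the average over nodes, $k_i$ for the degrees, and $\delta$ and $\Delta$ for the least and greatest degree. We also put
\[
\mu=\av{k},\qquad w_i=k_i/\mu,\qquad v=\av{w^2}-1,
\]
so that the degree variance is $\mu^2v$. Let $P_{ij}=1/k_i$ if $i$ and $j$ are linked and $P_{ij}=0$ otherwise. With $D=\mathrm{diag}(k_i)$ we have $P^T=DPD^{-1}$.

Each agent has an action $s_i=\pm1$, and all agents update together. With probability $p$, an agent takes the opposite of the last action of a uniformly chosen neighbor. Otherwise it repeats its own action, reversed with probability $m$. This is the rule of Ref.~\cite{Z}. We assume $0<p<1$ and $0<m<1/2$, and set
\[
a=(1-p)(1-2m),\qquad b=a-p,\qquad \rho=a+p<1,\qquad M=aI-pP .
\]
Unless stated otherwise, $p$ and $m$ are fixed and implied constants may depend on them.

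The process is ergodic, and $\E$ refers to its stationary state. Let $S=\sum_is_i$. The system profit is the size $(N-|S|)/2$ of the minority. Reference~\cite{Z} measures it through the variance $\sigma^2=\E S^2/4$ of the attendance. We use
\[
R=4\sigma^2/N,
\]
so that the game beats random choice when $R<1$. We write $C_{ij}=\E s_is_j$ and $\chi_i=\E s_iS$, so that $\av\chi=R$.

The stationary state has the backward construction that is familiar from voter models \cite{GM,PR}. Each point $(i,-t)$, $t\ge0$, independently receives an \emph{instruction}. With probability $a$ it copies $(i,-t-1)$. With probability $pP_{ij}$ it takes the opposite of $(j,-t-1)$. With probability $1-\rho$ it is a \emph{root} and carries a fresh fair sign $\xi$. The line followed back from $(i,0)$ ends at a root $c(i)$, and
\begin{equation}\label{dual}
s_i=\eta_i\,\xi_{c(i)},
\end{equation}
where $\eta_i=\pm1$ is the parity of the number of reversals on the line. Let $Z_x$ be the number of lines through the point $x$.

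Given the present actions $s$, the next ones are independent with mean $Ms$. Hence
\begin{equation}\label{lyap}
C=MCM^T+Q,\qquad Q=\mathrm{diag}(q_i),\qquad q_i=1-\E(Ms)_i^2\in[1-\rho^2,1].
\end{equation}
Iteration gives $C=\sum_{t\ge0}M^tQ(M^T)^t$. With $u_t=(M^T)^t\one$, this yields
\begin{equation}\label{exact}
R=\sum_{t\ge0}\av{q\,u_t^2},\qquad \chi=\sum_{t\ge0}M^tQu_t .
\end{equation}
The number $u_t(i)$ is the mean effect of the action of $i$ on $S$ after $t$ steps. Since $\av{u_t}=b^t$,
\begin{equation}\label{H}
\sum_{t\ge0}\av{u_t^2}=\frac1{1-b^2}+H,\qquad H:=\sum_{t\ge1}\av{(u_t-b^t)^2}.
\end{equation}
We call $H$ the \emph{heterogeneity of influence}. It depends only on a single random walk and vanishes on regular networks. Its first term is $p^2(\kappa-1)$, where
\[
\tau_i=\sum_jP_{ji},\qquad \kappa=\av{\tau^2}.
\]
In evolutionary graph theory $\tau_i$ is known as the temperature of node $i$ \cite{LHN}.

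\section{Analysis}

The difficulty in Eq.~(\ref{exact}) is that the $q_i$ depend on the unknown correlations. We control them by a maximum principle. Define
\[
\omega=\frac{1-a^2}{2}\left(\frac1{1-\rho^2}+\frac1{1-b^2}\right)-1>0,\qquad
\bar R=(1-a^2)\left(\frac1{1-b^2}+H\right).
\]

\begin{theorem}
(a) On every network,
\[
\left|\frac{R}{\bar R}-1\right|\le\frac{\omega}{\delta+\omega}.
\]
(b) On every network,
\[
R\ge R_\delta:=\frac{\delta}{\delta+\omega}\,\frac{1-a^2}{1-b^2},
\]
with equality if and only if every component is $K_{\delta,\delta}$. In particular, isolated pairs are the best of all networks, with $R=R_1=(1-\rho^2)/(1-a^2-p^2)$.

(c) On every regular network $R<(1-a^2)/(1-b^2)$. Hence $R<1$ whenever
\[
p\le p_*=\frac{2-4m}{3-4m},
\]
and no larger $p$ has this property for all regular networks.
\end{theorem}

\pf Let $c_\pm=\max\{0,\max_{i\ne j}(\pm C_{ij})\}$ and $z=c_++(1-c_+)/\delta$. We have $(PC)_{ij}\le c_++P_{ij}(1-c_+)\le z$. Thus all entries of $PC$ lie in $[-c_-,z]$, and so do those of $PCP^T$, which are averages of them. For $i\neq j$, Eq.~(\ref{lyap}) reads
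\[
C_{ij}=a^2C_{ij}-ap\,[(PC)_{ij}+(PC)_{ji}]+p^2(PCP^T)_{ij}.
\]
It follows that
\begin{equation}\label{max}
c_-\le(a^2+p^2)c_-+2apz,\qquad c_+\le a^2c_++2apc_-+p^2z .
\end{equation}
The first inequality gives $2apc_-+p^2z\le Gz$, where
\[
G=p^2+\frac{4a^2p^2}{1-a^2-p^2}=(1-a^2)\frac{\omega}{1+\omega}.
\]
The last equality follows from $(1-a^2-p^2)^2-4a^2p^2=(1-\rho^2)(1-b^2)$. The second inequality of (\ref{max}) now gives $(1+\omega)c_+\le\omega z$. Therefore
\[
c_+\le\epsilon:=\frac{\omega}{\delta+\omega},\qquad z\le\frac{1+\omega}{\delta+\omega},\qquad Gz\le(1-a^2)\epsilon .
\]
We insert these bounds in
\[
q_i=1-a^2+2ap(PC)_{ii}-p^2(PCP^T)_{ii}.
\]
From below, $q_i\ge1-a^2-2apc_--p^2z\ge(1-a^2)(1-\epsilon)$. From above, $(PC)_{ii}\le c_+$, $(PCP^T)_{ii}\ge0$ and $2ap\le1-a^2$. Hence
\begin{equation}\label{q}
|q_i-(1-a^2)|\le(1-a^2)\epsilon .
\end{equation}
Equations (\ref{exact}) and (\ref{H}) give (a) and the inequality in (b).

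Suppose that $R=R_\delta$. Since $u_0=\one$, every $q_i$ equals its lower bound. Then the first inequality of (\ref{max}) is an equality, $c_->0$, and $C_{ij}=-c_-$ on every link. Any pair with $C_{ij}=-c_-$ must have $(PC)_{ij}=z$ and $(PCP^T)_{ij}=-c_-$. As $c_+<1$, the former forces $P_{ij}=1/\delta$. The latter forces $C_{ln}=-c_-$ for every neighbor $l$ of $i$ and every neighbor $n$ of $j$. So all degrees equal $\delta$, and whenever $i$ and $j$ are linked, every neighbor of $i$ is linked to every neighbor of $j$. Each component is therefore $K_{\delta,\delta}$.

On a regular network $P$ is symmetric and $u_t=b^t\one$. Put $f(\lambda)=[1-(a-p\lambda)^2]^{-1}$. Taking the trace of $C$, we get
\begin{equation}\label{reg}
R=\frac{\av q}{1-b^2},\qquad \frac1N\sum_jq_jf(P)_{jj}=1 .
\end{equation}
On a vertex-transitive network this means $R^{-1}=(1-b^2)f(P)_{jj}$. The eigenvalues of $P$ on $K_{\delta,\delta}$ are $1$, $-1$ and $2\delta-2$ zeros. So $f(P)_{jj}=(1+\omega/\delta)/(1-a^2)$, which completes (b).

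Finally, $f$ is strictly convex on $[-1,1]$, $P_{jj}=0$ and $(P^2)_{jj}>0$. Jensen's inequality for the spectral measure at $j$ gives $f(P)_{jj}>f(0)$, and hence $\av q<1-a^2$. The condition $b^2\le a^2$ is equivalent to $p\le p_*$. For $p>p_*$, part (b) gives $R>1$ once the degree is large. \eop

For the value $m=0.01$ of Ref.~\cite{Z}, $p_*\approx0.662$. This accounts for the window up to about $0.7$ that was observed on a regular lattice.

Theorem 1 shows that the relevant heterogeneity is $H$. We next compare it with the degree variance. Call a network \emph{non-assortative} if the mean neighbor degree $(Pk)_i$, averaged over the nodes of degree $k$, is a non-increasing function of $k$. This includes uncorrelated networks, for which the function is constant.

\begin{theorem}
(a) On every network,
\begin{equation}\label{two}
(1-\rho^2)\,[1+p^2(\kappa-1)]\le R\le\frac1{1-b^2}+\frac{24p^2}{(1-\rho^2)^3}\,\frac{\mu^2v}{\delta^2}.
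\end{equation}
On a non-assortative network $\kappa-1\ge v$. If also $\mu/\delta$ is bounded, then $R$ lies between two constant multiples of $1+v$.

(b) There are networks with $\mu=6$ and $v\to\infty$ whose $R$ converges to a limit below $R_6$. They thus beat every $6$-regular network. If $p/(1-a)<\sqrt{24}/5$, they can be chosen connected. For $m=0.01$ this condition holds for all $p\le0.49$.
\end{theorem}

\pf (a) The lower bound follows from the terms $t=0,1$ of Eq.~(\ref{exact}). For the upper bound let $g_i=1/k_i-1/\mu$. Then $|g_i|\le1/\delta$, $\av{kg}=0$ and $\av{kg^2}\le v/\delta$. The binomial expansion gives
\begin{equation}\label{bin}
u_t-b^t\one=\sum_{n=1}^t\binom tn a^{t-n}(-p)^nD(P^n-I)g .
\end{equation}
We use $k^2\le(k-\mu)^2+2\mu k$ and the fact that $P$ contracts the norm $\av{k(\cdot)^2}^{1/2}$. For all $n\ge0$,
\[
\av{(DP^ng)^2}\le\frac{\mu^2v}{\delta^2}+2\mu\av{kg^2}\le\frac{3\mu^2v}{\delta^2}.
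\]
The absolute values of the coefficients in (\ref{bin}) sum to $\rho^t-a^t\le tp\rho^{t-1}$. Therefore
\[
H\le\frac{12p^2\mu^2v}{\delta^2}\sum_{t\ge1}t^2\rho^{2t-2}\le\frac{24p^2\mu^2v}{\delta^2(1-\rho^2)^3},
\]
and $q_i\le1$ gives (\ref{two}). Next, $\av{k\tau}=\av{Pk}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\kappa\ge\av{Pk}^2/\av{k^2}.
\end{equation}
On a non-assortative network, Chebyshev's sum inequality gives $\av{k^2}=\av{k\,Pk}\le\mu\av{Pk}$. Hence $\kappa\ge1+v$.

(b) Take a clique of $n$ nodes, with $n$ a multiple of $5$, and $n(n-7)/10$ isolated pairs. Then $\mu=6$, and $v$ is of order $\sqrt N$. By Theorem 1(c) the clique contributes $O(n)=o(N)$ to $\E S^2$. So $R\to R_1<R_6$.

For the connected example, take $n\equiv1\pmod 4$. Join the clique by one link to a ring of $(n^2-7n+2)/4$ nodes. Again $\mu=6$, and $v$ is of order $\sqrt N$. Couple this game with the one in which the link is cut, changing only the instructions that use the link. Let $x=(j,-t)$, where $j$ is an end of the link. The instruction at $x$ uses the link with probability $p/k_j$, independently of $Z_x$. Moreover $Z_x\le n+2t+1$, and
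\[
\E Z_x=\sum_i[(aI+pP)^t]_{ij}\le\rho^tk_j .
\]
By Minkowski's inequality, cutting the link changes $S$ in $L^2$ by at most $4\sum_t[(n+2t+1)\rho^t]^{1/2}=O(\sqrt n)$. The separated clique also contributes $O(\sqrt n)$ in $L^2$. Thus $R$ has the same limit as on a plain ring.

Put $y_\pm=[1-p^2/(1\pm a)^2]^{-1/2}$, so that $1<y_+<y_-$. We have $f(\lambda)=\frac12\sum_\pm(1\pm a\mp p\lambda)^{-1}$, which gives
\[
f(P)_{jj}\to\frac12\sum_\pm\frac{y_\pm}{1\pm a}\quad\text{on a long ring},\qquad
f(P)_{jj}=\frac12\sum_\pm\frac{(5+y_\pm^2)/6}{1\pm a}\quad\text{on }K_{6,6}.
\]
Now $y>(5+y^2)/6$ for $1<y<5$, and the stated condition is $y_-<5$. Equation (\ref{reg}) finishes the proof. \eop

So the conjecture of Ref.~\cite{Z} is false as a general statement. Nodes of high degree do little harm when they are observed only by one another. On uncorrelated networks, however, the dependence on $v$ can be made precise. We need an expansion for weak herding.

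\begin{lemma}
Let $h=\mathrm{tr}(PP^T)/N$ and $r=\mathrm{tr}(P^2)/N$, which lie in $[0,1]$. For $p\le1/2$, with constants depending only on $m$,
\begin{align}
R&=1-\frac{2ap}{1-a^2}+p^2\,\frac{(1+a^2)(\kappa-h)+2a^2(1-r)}{(1-a^2)^2}+O(p^3\av{k^2}),\label{weak}\\
\chi_i&=1-\frac{ap(1+\tau_i)}{1-a^2}+e_i,\qquad \av{|e|}=O(p^2\av{k^2}).\label{weakchi}
\end{align}
In particular, every network beats random choice for small enough $p$.
\end{lemma}

\pf Let $\Pi$ set the diagonal of a matrix to zero, and let
\[
\mathcal TY=\frac{\Pi[-ap(PY+YP^T)+p^2PYP^T]}{1-a^2}.
\]
Equation (\ref{lyap}) says that $C=I+\mathcal TC$. The absolute coefficients of $\mathcal T$ sum to $(\rho^2-a^2)/(1-a^2)$, which is $O(p)$ and bounded away from $1$. Hence $C=\sum_n\mathcal T^nI$.

Each term of the expanded series is a coefficient times a nonnegative matrix that is bounded entrywise by some $P^n(P^T)^{n'}$. Since $(P^T)^n\one=DP^n(1/k)\le k$, the entries of such a matrix sum to at most $N\av{k^2}$. This gives both remainders. The explicit terms come from the row sums $1+\tau_i$ of $P+P^T$, and from the total sums $N(\kappa-h)$ of $\Pi PP^T$ and $N(1-r)$ of $\Pi P^2$. \eop

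Let $\lambda_*$ be the largest modulus among the eigenvalues of $P$ after one eigenvalue $1$ is removed. For random networks with given expected degrees, $\lambda_*\to0$ when the least expected degree grows faster than $\ln^2N$ \cite{CLV}.

\begin{theorem}
(a) Suppose that $\delta\to\infty$, $\lambda_*\to0$, $\mu/\delta$ is bounded and $w^2$ is uniformly integrable under $\av\cdot$. Then
\begin{equation}\label{dense}
R=\frac1{1-b^2}\left[1-a^2+p^2\,\frac{1+ab}{1-ab}\,v\right]+o(1),\qquad
\chi_i=R-\frac{ap}{1-ab}(w_i-1)+e_i,
\end{equation}
with $\av{|e|}\to0$.

(b) Take a uniformly random network with prescribed degrees, whose distribution converges together with its second moment. For $p\le1/2$, with probability tending to one,
\[
R=1-\frac{2ap}{1-a^2}+p^2\,\frac{(1+a^2)v+(1+3a^2)(1-1/\mu)}{(1-a^2)^2}+O(p^3)+o(1).
\]
For each degree $k$ of positive limiting frequency, the mean of $\chi_i$ over the nodes of degree $k$ is
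\[
1-\frac{ap(1+k/\mu)}{1-a^2}+O(p^2)+o(1).
\]
The constants depend on $m$, the limiting distribution and $k$.
\end{theorem}

\pf (a) Since $Dg=\one-w$, Eq.~(\ref{bin}) gives
\[
u_t=a^t\one+(b^t-a^t)w+d_t,
\]
where $d_t$ collects the terms $DP^ng$ with $n\ge1$. Split the nodes according to whether $w_i\le K$. As $\av{kg}=0$,
\[
\av{(DP^ng)^2}\le K\mu\lambda_*^2\av{kg^2}+(\mu/\delta)^2\av{w^21_{w>K}}.
\]
Letting $N\to\infty$ and then $K\to\infty$ shows that $\av{d_t^2}^{1/2}\le\rho^t\,o(1)$, uniformly in $t$. Therefore
\[
H=v\sum_t(a^t-b^t)^2+o(1)=\frac{p^2(1+ab)\,v}{(1-a^2)(1-b^2)(1-ab)}+o(1),
\]
and Theorem 1(a) gives $R$.

For $\chi$ we use the norm $\|\phi\|=\av{w|\phi|}$. In this norm $P$ is a contraction and $\|d_t\|\le\rho^t\,o(1)$. Also $\|P^nw-\av{w^2}\one\|\to0$ uniformly in $n\ge1$. To see this, apply the spectral bound to $\min(w,K)$ and note that the remainder has norm at most $\av{w^21_{w>K}}$. Hence
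\[
M^tw=a^tw+(b^t-a^t)\av{w^2}\one+\rho^t\,o(1).
\]
By (\ref{exact}) and (\ref{q}), up to an error of vanishing norm, $\chi$ is a constant vector plus
\[
(1-a^2)\sum_ta^t(b^t-a^t)\,w=-\frac{ap}{1-ab}\,w .
\]
Since $\av{|\phi|}\le(\mu/\delta)\|\phi\|$, the constant is fixed by $\av\chi=R$.

(b) These networks converge locally in probability to a tree in which the neighbors of the root have independent size-biased degrees $k^*$ \cite[Ch.~4]{vdH}. The mean of $1/k^*$ is $1/\mu$. Thus the mean of $\tau_i$ over the nodes of degree $k$ is $k/\mu+o(1)$, and $r=1/\mu+o(1)$. Also $\kappa-h$ is the node average of $\sum 1/(k_jk_l)$, where the sum runs over ordered pairs of distinct neighbors. This sum is at most $k^2$, which is uniformly integrable. So $\kappa-h=\av{k(k-1)}/\mu^2+o(1)=1+v-1/\mu+o(1)$. Now apply Lemma 1. \eop

At fixed mean degree, $R$ therefore increases strictly with the degree variance in two cases: for every $p$ at large degree, and for small $p$ at any degree. Equation (\ref{dense}) is a rigorous counterpart, for this game, of the annealed formula of Ref.~\cite{Ca}.

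We turn to scale-free networks. Our version of the BA network starts from two nodes joined by $\ell$ links. Node $n+1$ then attaches $\ell$ links independently, each to node $i$ with probability $k_i/[2\ell(n-1)]$. Repeated links are counted with multiplicity in $P$ and $k$. The proofs of Eqs.~(\ref{two}) and (\ref{cs}), Lemma 1 and Theorem 5 below remain valid in this case with $\delta$ replaced by $1$. We write $O_P$ for bounds that hold in probability.

\begin{theorem}
(a) Suppose that $\kappa\to\infty$ and $\av{k^2}=o(\kappa^{3/2})$. Put $a_0=1-2m$ and
\[
p_c=\frac{2a_0(1-a_0^2)}{1+a_0^2}\,\frac1\kappa .
\]
For any $\varepsilon>0$ and all large $N$, we have $R<1$ for $0<p\le(1-\varepsilon)p_c$, and $R>1$ for $(1+\varepsilon)p_c\le p\le1-\varepsilon$. This applies to all non-assortative networks with bounded $\mu$ and $\av{k^2}\to\infty$.

(b) On BA networks the conclusion of (a) holds with probability tending to one. The quantities $p_c\ln N$ and, for each fixed $p$, $R/\ln N$ are bounded in probability away from $0$ and $\infty$.
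\end{theorem}

\pf (a) For $p\le1-\varepsilon$, the factor $1-\rho^2$ is bounded below. So (\ref{two}) gives $R>1$ when $p\ge K\kappa^{-1/2}$, for a suitable constant $K$. For $p<K\kappa^{-1/2}$ we have $a\to a_0$ and $p^2\av{k^2}=o(p\kappa)$. Equation (\ref{weak}) then gives, uniformly in such $p$,
\[
\frac{R-1}p=-(1+o(1))\frac{2a_0}{1-a_0^2}+(1+o(1))\frac{1+a_0^2}{(1-a_0^2)^2}\,p\kappa .
\]
This changes sign at $(1+o(1))p_c$. The last claim follows from $\kappa\ge\av{k^2}/\mu^2$.

(b) Let $T_j(n)=\sum_ik_i^j$ when $n$ nodes are present, and let $\E_n$ be the expectation given the history up to then. In the next step each node gains a binomial number of links, at most $\ell$, with mean $k_i/[2(n-1)]$. Hence
\begin{align*}
\E_nT_2(n+1)&=\left[\frac n{n-1}+O(n^{-2})\right]T_2(n)+\ell(\ell+1),\\
\E_nT_3(n+1)&\le\left[1+\frac3{2(n-1)}\right]T_3(n)+O(T_2(n)/n).
\end{align*}
These recursions give $\E T_2(n)=O(n\ln n)$ and $\E T_3(n)=O(n^{3/2})$. The increments of $T_2(n)/(n-1)$ have conditional mean $\ell(\ell+1)/n+O(T_2/n^3)$ and conditional variance $O(T_3/n^3)$. Both error series have finite expectation. Thus
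\begin{equation}\label{ba}
\av{k^2}=\ell(\ell+1)\ln N+O_P(1),\qquad \Delta\le T_3(N)^{1/3}=O_P(\sqrt N).
\end{equation}
The leading term is known for a closely related model \cite{BR}.

Now set $n=\lfloor N/2\rfloor$. For $j>n$, let $X_j$ be the degree at time $n$ of the target of the first link of $j$, or zero if that target was not yet present. Then $\E_{j-1}X_j\ge T_2(n)/(2\ell N)$. The moment bounds above give $\E X_j=O(\ln N)$ and $\E X_j^2=O(\sqrt N)$. By orthogonality of martingale increments,
\[
\sum_jX_j\ge T_2(n)/(4\ell)-O_P(N^{3/4}),
\]
and the right side is of order $N\ln N$. The final degree of $j$ satisfies
\[
\E_jk_j=\ell\prod_{t=j}^{N-1}\left[1+\frac1{2(t-1)}\right]=O(1),
\]
so $\sum_jX_jk_j=O_P(N\ln N)$. Since
\[
N\av{Pk}\ge\sum_j\frac{X_j}{k_j}\ge\frac{(\sum_jX_j)^2}{\sum_jX_jk_j},
\]
$\av{Pk}/\ln N$ is bounded away from zero in probability. By (\ref{cs}), (\ref{ba}) and $\kappa\le\av{k^2}$, $\kappa$ is of order $\ln N$ in probability. Part (a) and (\ref{two}) complete the proof. \eop

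The window seen on BA networks in Ref.~\cite{Z} therefore closes as $N$ grows. In the variant of Ref.~\cite{Ma} with uniform $p$, mutation follows either kind of move. This only replaces $p$ by $(1-2m)p$ in $M$, with $a$ unchanged. So $R$ grows like $\ln N$ there too, contrary to the reported size independence. Such slow growth is hard to detect between $N=1001$ and $N=2001$, the sizes compared in that work.

It remains to connect $R$ and $\chi$ with the rewards. For odd $N$, let $\nu_i$ be the probability that $s_iS<0$, which is the winning rate of agent $i$.

\begin{theorem}
Let $N\to\infty$ with $\av{k^2}/\delta^2=O(R)$ and $\Delta/\delta=o(\sqrt{NR})$.

(a) The mean system profit is $N/2-(1+o(1))\sqrt{NR/(2\pi)}$.

(b) If also $R$ is bounded and $N$ is odd, then
\[
\nu_i=\frac12-\frac{\chi_i+e_i}{\sqrt{2\pi NR}},\qquad\av{|e|}\to0 .
\]
\end{theorem}

\pf By (\ref{dual}), $S=\sum_c\xi_cW_c$, where $W_c=\sum_{i:c(i)=c}\eta_i$. Put $V=\sum_cW_c^2$ and $U=\sum_cZ_c^2$, with sums over roots. Then $\E V=NR$ and $|W_c|\le Z_c$.

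We first bound the $Z_x$. Start from node $j$ at some time, and let $B_j(t)$ be the set of nodes whose lines, $t$ steps later, lead back to that point. Let $Y_j(t)=\sum_{i\in B_j(t)}k_i$. Then $Z_{(j,-t)}$ has the law of $|B_j(t)|\le Y_j(t)/\delta$.

Given $B_j(t)$, the variable $Y_j(t+1)$ is a sum of independent terms, each equal to $k_i$ or $0$. Its mean is $\rho Y_j(t)$, because $k^TP=k^T$. Let $A_j$ be the conditional mean of $\sum_{i\in B_j(t+1)}k_i^2$. The conditional variance of $Y_j(t+1)$ is at most $A_j$. Its fourth central moment is at most
\[
\Delta^2A_j+3A_j^2\le\Delta^2A_j+3\Delta^2Y_j(t)^2 .
\]
Each line survives $t+1$ steps with probability $\rho^{t+1}$, so $\sum_j\E A_j=\rho^{t+1}N\av{k^2}$. For $m_n(t)=\sum_j\E Y_j(t)^n$, induction gives $m_2(t)\le\rho^tN\av{k^2}/(1-\rho)$. Minkowski's inequality then gives
\[
m_4(t+1)^{1/4}\le\rho\,m_4(t)^{1/4}+O\big((\Delta^2\rho^tN\av{k^2})^{1/4}\big),
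\]
so $m_4(t)=O(\Delta^2\rho^tN\av{k^2})$. By the hypotheses,
\begin{equation}\label{mom}
\E U=O(NR),\qquad \Gamma:=\sum_{j,t}(t+1)\,\E Z_{(j,-t)}^4=o(N^2R^2).
\end{equation}
In particular, $\max_cZ_c/\sqrt{NR}\to0$ in probability.

Resampling the instruction at $x$ moves $Z_x$ agents from a root $c(x)$ to a possibly different root $c'$. It changes $V$ by at most $2Z_x(Z_{c(x)}+Z'_{c'})$, where the prime marks the new configuration. The Efron--Stein inequality \cite{BLM} bounds a variance by half the sum of the mean squared changes under such resamplings. By symmetry,
\[
\mathrm{Var}\,V\le8\,\E\sum_xZ_x^2Z_{c(x)}^2\le8\Gamma .
\]
For the last step, note that the points leading to a root $c$ at depth $t$ satisfy $\sum Z_x^2\le(t+1)Z_c^2$. The same bound holds for $\mathrm{Var}\,U$. Hence $V/(NR)\to1$ in probability and $\E U^2=O(N^2R^2)$.

Given the instructions, the characteristic function of $S/\sqrt{NR}$ is $\prod_c\cos(W_cy/\sqrt{NR})$. It tends in probability to $e^{-y^2/2}$, uniformly for bounded $y$. So $S/\sqrt{NR}$ is asymptotically standard normal. Its second moment is $1$, which gives $\E|S|\sim\sqrt{2NR/\pi}$ and proves (a).

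For (b) we use $\nu_i=(1-\E[s_i\sgn S])/2$ and the identity
\[
\sgn S=\frac2\pi\int_0^{\pi/2}\frac{\sin S\theta}{\sin\theta}\,d\theta,
\]
valid for odd $S$. Put $\theta=y/\sqrt{NR}$ and average over the signs $\xi_c$. This gives
\[
\sqrt{NR}\;\E[s_i\sgn S]=\frac2\pi\,\E\big[\eta_iW_{c(i)}J_{c(i)}\big],\qquad
J_c=\int_0^{\pi\sqrt{NR}/2}\frac{\sin W_c\theta}{W_c\sin\theta}\prod_{c'\ne c}\cos W_{c'}\theta\;dy ,
\]
where roots with $W_c=0$ contribute nothing and are omitted.

The fraction in the integrand has modulus at most $1$. Every root at time $0$ has $W_c=1$, and the number of these roots is binomial with mean $(1-\rho)N$. Outside an event of exponentially small probability, the integrand is therefore bounded by $\exp[-(1-\rho)y^2/(4R)]$ for all $c$. On that event $J_c=O(\sqrt N)$. For bounded $y$, the integrand tends in probability to $e^{-y^2/2}$, uniformly in $c$ and $y$. It follows that $\zeta=\max_c|J_c-\sqrt{\pi/2}|$ tends to zero in $L^2$.

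Finally, $\E[\eta_iW_{c(i)}]=\chi_i$ and $\sum_i|W_{c(i)}|\le U$. Thus $N\av{|e|}\le\E[U\zeta]=o(N)$. \eop

Theorem 5(a) applies to regular networks, to the networks of Theorem 3 and, by (\ref{ba}), to BA networks. On all of them $R$ determines the leading loss of profit. It also applies to the pairs and the ring in Theorem 2(b), where the clique changes $\E|S|$ by only $o(\sqrt N)$. Those networks are therefore counterexamples for the profit itself.

For the networks of Theorem 3(a), part (b) gives
\[
\nu_i=\frac12-\sqrt{\frac R{2\pi N}}+\frac{ap}{1-ab}\,\frac{k_i/\mu-1}{\sqrt{2\pi NR}}+o(N^{-1/2}),
\]
where the error is averaged in absolute value over the agents. The coefficient $ap/(1-ab)$ is positive for $0<p<1$ and vanishes at both ends, which is the pattern reported in Ref.~\cite{Z}. By Theorem 3(b), on sparse random networks the higher of two given degree classes also wins more often when $p$ is small.

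\section{Conclusion}

In summary, the efficiency of the Boolean game is governed by the heterogeneity of influence $H$, which fixes the variance on any network up to a relative error $\omega/(\delta+\omega)$. Unions of $K_{\delta,\delta}$ are the only optimal networks of minimum degree $\delta$, and every regular network beats random choice for $p\le(2-4m)/(3-4m)$. The degree variance always bounds the variance of the attendance from above and gives its order on sparse non-assortative networks, but it does not rank networks in general. On BA networks, every fixed herd strength eventually performs worse than coin tossing.

Two questions remain open. For sparse uncorrelated networks at intermediate $p$, we have determined the effect of the degree variance only up to constants. We have also not proved the advantage of hubs in that regime, or on BA networks.

\end{document}
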